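\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vis}{Vis}
\newcommand{\dimh}{\dim_{\mathrm{H}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Visible Parts and Integrals over Half-Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that if $E\subset\R^d$ is compact and $s$-Ahlfors regular, with $s>d-1$, then in almost every direction $\theta$
\[
\dimh(\vis_\theta(E))\le s-\tfrac12(s-d+1).
\]
D\k{a}browski proved this with $1-\sqrt6/3\approx0.18$ in place of $1/2$. The same argument recovers the sharp bound $d-1/2$ for arbitrary compact sets. The only tools are Frostman's lemma and Plancherel's theorem.
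\end{abstract}

\section{Introduction}

\subsection{Visibility conjecture}

Let $d\ge2$, let $E\subset\R^d$ be compact, and let $\theta\in\Sph$. The points of $E$ that can be seen from direction $\theta$ form the \emph{visible part}
\[
\vis_\theta(E)=\{x\in E\ :\ x+h\theta\notin E\text{ for all }h>0\}.
\]
This set has the same projection to $\theta^\perp$ as $E$. If $\dimh(E)>d-1$, the Marstrand--Mattila projection theorem therefore gives $\dimh(\vis_\theta(E))\ge d-1$ for a.e.\ $\theta$. The \emph{visibility conjecture} (see \cite[Problem 11]{Mat04}) predicted equality. It was verified for quasicircles, fractal percolation and certain self-similar sets, among others \cite{JJMO,AJJRS,FF}.

The first upper bound below $d$ for all compact sets was Orponen's $d-1/(50d)$ \cite{Orp23}, which D\k{a}browski lowered to $d-1/6$ \cite[Theorem 1.2]{Dab}. Recently Orponen and Rutar \cite{OR} obtained the bound $3/2$ in the plane, and He, Jian and Liang \cite{HJL} deduced from it the bound $d-1/2$ in $\R^d$. An example of Orponen \cite{Orp26} shows that $3/2$ is optimal, so the conjecture is false for general compact sets.

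The question remains open for Ahlfors regular sets \cite[Problem 1]{Orp26}. Here $E$ is called \emph{$s$-Ahlfors regular} if $\diam(E)>0$ and, for some $C\ge1$,
\[
C^{-1}\rho^s\le\HH^s(E\cap B(x,\rho))\le C\rho^s\qquad\text{for }x\in E,\ 0<\rho\le\diam(E).
\]
For such sets, with $d-1<s\le d$, the main theorem of D\k{a}browski \cite[Theorem 1.1]{Dab} states that
\begin{equation}\label{eq:dab}
\dimh(\vis_\theta(E))\le s-\alpha(s-d+1)\qquad\text{for a.e.\ }\theta\in\Sph,
\end{equation}
with $\alpha=1-\sqrt6/3$. This does not follow from the general bound $d-1/2$, which gives no information when $s\le d-1/2$. For $d=2$, Li and Taylor \cite{LT} raised $\alpha$ to $1/(3+\sqrt{8-2s})$, which is at most $1/5$.

Our aim is a simple proof of \eqref{eq:dab}. It turns out to give $\alpha=1/2$ in every dimension.

\begin{theorem}\label{thm:regular}
Let $E\subset\R^d$ be compact and $s$-Ahlfors regular, where $d-1<s\le d$. For a.e.\ $\theta\in\Sph$ we have
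\[
\dimh(\vis_\theta(E))\le s-\frac{s-d+1}{2}.
\]
\end{theorem}

With a different choice of measures, the argument reproves the upper bound of \cite{OR,HJL} directly in all dimensions. In particular, it also covers \cite[Theorem 1.2]{Dab}.

\begin{theorem}\label{thm:general}
Let $E\subset\R^d$ be compact. For a.e.\ $\theta\in\Sph$ we have
\[
\dimh(\vis_\theta(E))\le d-\frac12.
\]
\end{theorem}

\subsection{About the proofs}

The proofs of \eqref{eq:dab} in \cite{Dab,LT} develop the scheme of \cite{Orp23}. Using cubes and tubes at two scales, they split $E$ into light, heavy, bad and good parts, and cover each part separately. The heavy part requires a quantitative slicing theorem, which in turn rests on a trace theorem for Sobolev functions. We do not decompose $E$, and we neither use nor reprove the slicing theorem.

Instead, take a measure $\nu$ on $\vis_\theta(E)$, and a measure $\mu$ on $E$ which dominates $\nu$ at scale $\delta$ and does not depend on $\theta$. Blur both at scale $r$, and let $I(r)$ be the amount of $\mu$ lying at least $\delta$ in front of $\nu$, as seen from direction $\theta$. We make three observations.
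\begin{enumerate}
\item By visibility, $I(r)=0$ for small $r$.
\item Of two points on a line, one is in front of the other. So $I(4\delta)$ controls the \emph{square} of the $L^2$ norm of the projection of $\nu$, blurred at scale $\delta$.
\item The increment $I(2r)-I(r)$ is bounded by the \emph{first power} of that norm at scale $2r$, times a factor which depends only on $\mu$ and is small for typical $\theta$.
\end{enumerate}
If $\nu$ has large dimension, these facts force the $L^2$ norms to tend to $0$, and so $\nu=0$.

Several ingredients have precedents. Orponen \cite{Orp23} introduced to this problem the idea of comparing the low and high frequencies of a pairing that vanishes because two supports are disjoint; see also \cite[Lemma 6.1]{Dab}. Following a normalised count through consecutive scales is the high-low method, which goes back to Roth; see \cite{GSW,CPZ}. Lemma \ref{lem:smoothing} is a maximal form of the classical Sobolev estimate for projections \cite[Theorem 5.10]{Mat15}, and its proof resembles that of the velocity averaging lemma \cite{GLPS}. The measures in Section \ref{sec:general} play the role of Orponen's Frostman measure with lower bounds \cite[Lemma A.1]{Orp23}. The savings over \cite{Orp23,Dab,LT} come from estimating all half-lines at once, and from the quadratic lower bound in the second observation. We know \cite{OR} only through the accounts in \cite{Orp26,HJL,LT}, and claim no priority for any step that may also appear there.

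\section{Preliminaries}

\subsection{Notation}

Both theorems are invariant under translations and dilations, so from now on $E\subset[0,1]^d$ is compact. All measures denoted by $\mu$ or $\nu$ are finite Borel measures supported in $[0,1]^d$. The letters $r$ and $\delta$ always denote dyadic scales, also in sums:
\[
r\in\{1,\tfrac12,\tfrac14,\dots\},\qquad\delta\in\{\tfrac14,\tfrac18,\dots\}.
\]
We write $A\lesssim B$ if $A\le CB$, where $C$ does not depend on the scales or on the point at which a function is evaluated. Unless stated otherwise, $C$ may depend on $d$, $E$ and the exponents, and also on $\theta$ and $\nu$ once these are fixed. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.

For $\rho>0$ let $Q(x,\rho)=x+[-\rho,\rho]^d$ and $\varphi_\rho=(2\rho)^{-d}\mathbf 1_{Q(0,\rho)}$. The density of $\mu$ at scale $\rho$ is the function
\[
\mu_\rho(x)=\mu*\varphi_\rho(x)=(2\rho)^{-d}\mu(Q(x,\rho)).
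\]
Clearly $\mu_\rho\le2^d\mu_{2\rho}$ and $\|\mu_\rho\|_1=\mu(\R^d)$.

\subsection{Frostman measures}

We call $\nu$ \emph{$u$-Frostman} if $\nu(Q(x,\rho))\le\rho^u$ for all $x\in\R^d$ and $\rho>0$. Frostman's lemma \cite[Theorem 8.8]{Mat95} says that a Borel set of Hausdorff dimension greater than $u>0$ contains the compact support of a non-zero $u$-Frostman measure. It applies to $\vis_\theta(E)$, because $E\setminus\vis_\theta(E)$ is the union of the compact sets
\[
\{x\in E\ :\ x+h\theta\in E\text{ for some }h\in[1/k,k]\},\qquad k=1,2,\dots
\]

\subsection{Integrals over half-lines}

For a bounded, compactly supported Borel function $f$ on $\R^d$ and $\theta\in\Sph$, define the seminorm
\[
\|f\|_\theta=\bigg(\int_{\theta^\perp}\sup_{a\in\R}\Big|\int_a^\infty f(y+h\theta)\,dh\Big|^2\,dy\bigg)^{1/2}.
\]
If $f\ge0$, this is just the $L^2(\theta^\perp)$ norm of the projection $y\mapsto\int_\R f(y+h\theta)\,dh$. Hence $\|\cdot\|_\theta$ is monotone on non-negative functions, and
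\begin{equation}\label{eq:trivial}
\|f\|_1^2\lesssim\|f\|_\theta^2\lesssim\|f\|_\infty\|f\|_1\qquad\text{for $f\ge0$ supported in $[-2,3]^d$.}
\end{equation}

The next lemma contains all the Fourier analysis we need.

\begin{lemma}\label{lem:smoothing}
Let $0<\varepsilon<1$. For every measure $\mu$ and every $r$,
\[
\int_{\Sph}\|\mu_{2r}-\mu_r\|_\theta^2\,d\theta\lesssim r^{1-\varepsilon}\,\mu(\R^d)\,\|\mu_r\|_\infty,
\]
with a constant depending only on $d$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Put $f=\mu_{2r}-\mu_r$, and $f_y(h)=f(y+h\theta)$ for $y\in\theta^\perp$. Each $f_y$ is supported in $[-3\sqrt d,3\sqrt d]$. Any subinterval $J$ of this interval satisfies $|\widehat{\mathbf 1_J}(\eta)|\lesssim(1+|\eta|)^{-1}$, so by Plancherel and Cauchy--Schwarz
\[
\Big|\int_Jf_y\Big|^2\lesssim\int_\R|\widehat{f_y}(\eta)|^2|\eta|^{\varepsilon-1}\,d\eta\ \int_\R\frac{|\eta|^{1-\varepsilon}}{(1+|\eta|)^2}\,d\eta.
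\]
The last integral is finite. Take the supremum over $J$, integrate over $y$, and apply Plancherel in $y$. This gives
\[
\|f\|_\theta^2\lesssim\int_{\R^d}|\widehat f(\xi)|^2\,|\xi\cdot\theta|^{\varepsilon-1}\,d\xi.
\]
Since $\varepsilon>0$, we have $\int_{\Sph}|\xi\cdot\theta|^{\varepsilon-1}\,d\theta\lesssim|\xi|^{\varepsilon-1}$. The double angle formula gives $\widehat{\varphi_{2r}}(\xi)=\widehat{\varphi_r}(\xi)\prod_{j=1}^d\cos(2\pi r\xi_j)$, and hence
\[
|\widehat f(\xi)|^2\lesssim\min(1,r|\xi|)^2\,|\widehat{\mu_r}(\xi)|^2\le(r|\xi|)^{1-\varepsilon}|\widehat{\mu_r}(\xi)|^2.
\]
Therefore $\int_{\Sph}\|f\|_\theta^2\,d\theta\lesssim r^{1-\varepsilon}\|\mu_r\|_2^2\le r^{1-\varepsilon}\|\mu_r\|_1\|\mu_r\|_\infty$.
\end{proof}

\section{Measures on the visible part}

Throughout this section the direction $\theta$ is fixed. Both theorems will be deduced from the following criterion.

\begin{prop}\label{prop:main}
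Let $0\le\beta<\gamma$, and let $\nu$ be a measure with $\supp\nu\subset\vis_\theta(E)$. Suppose that there are measures $\mu^\delta$ supported in $E$, one for each $\delta$, such that
\begin{enumerate}
\item[\textup{(a)}] $\nu_\delta\lesssim\mu^\delta_{2\delta}$ on $\R^d$ for all $\delta$,
\item[\textup{(b)}] $\|\mu^\delta_{2r}-\mu^\delta_r\|_\theta\lesssim\delta^{-\beta}r^\gamma$ for all $\delta$ and all $r\le2\delta$,
\item[\textup{(c)}] $\|\nu_r\|_\theta\lesssim r^{-\beta}$ for all $r$.
\end{enumerate}
Then $\nu=0$.
\end{prop}

We first turn the three observations from the introduction into an inequality.

\begin{lemma}\label{lem:key}
Let $\supp\nu\subset\vis_\theta(E)$ and $\supp\mu\subset E$. If $\nu_\delta\le K\mu_{2\delta}$ on $\R^d$ for some $\delta$ and $K>0$, then
\[
\|\nu_\delta\|_\theta^2\lesssim K\sum_{r\le2\delta}\|\mu_{2r}-\mu_r\|_\theta\,\|\nu_{2r}\|_\theta,
\]
with a constant depending only on $d$.
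\end{lemma}

\begin{proof}
Define
\[
\Lambda(f,g)=\int_{\R^d}g(x)\int_\delta^\infty f(x+h\theta)\,dh\,dx,\qquad I(r)=\Lambda(\mu_r,\nu_r).
\]

\emph{Small scales.} The set $\{x+h\theta:x\in\supp\nu,\ h\ge\delta\}$ is closed, and it misses $E$ by the definition of $\vis_\theta(E)$. So its distance from the compact set $E$ is positive. As soon as $2\sqrt d\,r$ is less than this distance, $I(r)=0$. Consequently
\begin{equation}\label{eq:telescope}
I(4\delta)=\sum_{r\le2\delta}\big(I(2r)-I(r)\big).
\end{equation}

\emph{The scale $4\delta$.} Since $Q(x,2\delta)\subset Q(x+\delta\theta,4\delta)$, the hypothesis gives $\nu_\delta(x)\lesssim K\mu_{4\delta}(x+\delta\theta)$ for all $x$. Also $\nu_\delta\lesssim\nu_{4\delta}$. Thus
\begin{equation}\label{eq:lower}
\begin{split}
K\,I(4\delta)&\gtrsim\int_{\R^d}\nu_\delta(x)\int_0^\infty\nu_\delta(x+h\theta)\,dh\,dx\\
&=\int_{\theta^\perp}\iint_{a<a'}\nu_\delta(y+a\theta)\,\nu_\delta(y+a'\theta)\,da\,da'\,dy=\frac12\|\nu_\delta\|_\theta^2,
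\end{split}
\end{equation}
where the last equality follows from the symmetry of the integrand in $a$ and $a'$.

\emph{Increments.} The kernels $\varphi_\rho$ are even, so
\[
\Lambda(\mu_\rho,\nu_{\rho'})=\int_\delta^\infty\iint(\varphi_\rho*\varphi_{\rho'})(x+h\theta-z)\,d\mu(z)\,d\nu(x)\,dh.
\]
This is symmetric in $\rho$ and $\rho'$, which implies
\[
I(2r)-I(r)=\Lambda(\mu_{2r}-\mu_r,\ \nu_{2r}+\nu_r).
\]
For $x=y+a\theta$ with $y\in\theta^\perp$, the inner integral in the definition of $\Lambda$ equals $\int_{a+\delta}^\infty f(y+h\theta)\,dh$. Bounding it by the supremum over all half-lines and using Cauchy--Schwarz in $y$, we get $|\Lambda(f,g)|\le\|f\|_\theta\|g\|_\theta$ whenever $g\ge0$. As $\nu_r\lesssim\nu_{2r}$, it follows that
\begin{equation}\label{eq:increment}
|I(2r)-I(r)|\lesssim\|\mu_{2r}-\mu_r\|_\theta\,\|\nu_{2r}\|_\theta.
\end{equation}
Now combine \eqref{eq:telescope}, \eqref{eq:lower} and \eqref{eq:increment}.
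\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that for some $b\in[0,\beta]$ we have
\begin{equation}\label{eq:boot}
\|\nu_r\|_\theta\lesssim r^{-b}\qquad\text{for all }r.
\end{equation}
By (a), (b) and Lemma \ref{lem:key},
\[
\|\nu_\delta\|_\theta^2\lesssim\delta^{-\beta}\sum_{r\le2\delta}r^{\gamma-b}\lesssim\delta^{\gamma-\beta-b}\le\delta^{\gamma-\beta-2b}\qquad\text{for all }\delta.
\]
So \eqref{eq:boot} holds with $b-(\gamma-\beta)/2$ in place of $b$; the scales $r=1$ and $r=1/2$ only affect the constant. By (c) we may start from $b=\beta$, and after finitely many steps we reach \eqref{eq:boot} with $b<0$. Then \eqref{eq:trivial} gives $\nu(\R^d)\lesssim\|\nu_r\|_\theta\to0$ as $r\to0$.
\end{proof}

\section{Ahlfors regular sets}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\mu=\HH^s|_E$ and fix $0<\tau<\gamma<(s-d+1)/2$. Upper regularity gives $\|\mu_r\|_\infty\lesssim r^{s-d}$. By Lemma \ref{lem:smoothing} with $\varepsilon$ small enough,
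\[
\int_{\Sph}\sum_rr^{-2\gamma}\|\mu_{2r}-\mu_r\|_\theta^2\,d\theta\lesssim\sum_rr^{s-d+1-2\gamma-\varepsilon}<\infty.
\]
Hence a.e.\ $\theta$ satisfies
\begin{equation}\label{eq:good}
\|\mu_{2r}-\mu_r\|_\theta\lesssim r^\gamma\qquad\text{for all }r.
\end{equation}
Fix such a $\theta$. Summing \eqref{eq:good} over scales shows that $\|\mu_{2r}\|_\theta\lesssim1$ for all $r$.

Let $\nu$ be an $(s-\tau)$-Frostman measure with $\supp\nu\subset\vis_\theta(E)$. If $\nu_r(x)>0$, then $Q(x,r)$ meets $E$, and lower regularity gives $\mu(Q(x,2r))\gtrsim r^s$. Therefore
\begin{equation}\label{eq:dominate}
\nu_r\lesssim r^{-\tau}\mu_{2r}\qquad\text{on $\R^d$, for all }r.
\end{equation}
We apply Proposition \ref{prop:main} with $\beta=\tau$ and $\mu^\delta=\delta^{-\tau}\mu$. Condition (a) is \eqref{eq:dominate}, condition (b) is \eqref{eq:good}, and (c) holds because $\|\nu_r\|_\theta\lesssim r^{-\tau}\|\mu_{2r}\|_\theta\lesssim r^{-\tau}$. Thus $\nu=0$.

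By Frostman's lemma, $\dimh(\vis_\theta(E))\le s-\tau$ for a.e.\ $\theta$. Let $\tau$ increase to $(s-d+1)/2$ along a sequence.
\end{proof}

\section{General compact sets}\label{sec:general}

Without regularity there is no natural measure on $E$, so we build $\mu^\delta$ cube by cube.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $0<\tau<1/2$, and then $\gamma$ with $\tau/2<\gamma<(1-\tau)/2$. Given $\delta$, divide $[0,1]^d$ into $\delta^{-d}$ closed cubes $P$ of side $\delta$. The $(d-\tau)$-Frostman measures supported in $E\cap P$, the zero measure included, all have mass at most $\delta^{d-\tau}$. Choose one of them, $\mu^P$, whose mass is at least half of the supremum of these masses, and set $\mu^\delta=\sum_P\mu^P$.

Then $\mu^\delta(\R^d)\le\delta^{-\tau}$. For $r\le2\delta$, a cube $Q(x,r)$ meets at most $6^d$ of the cubes $P$, so $\|\mu^\delta_r\|_\infty\lesssim r^{-\tau}$. By Lemma \ref{lem:smoothing} with $\varepsilon$ small enough,
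\[
\int_{\Sph}\sum_\delta\sum_{r\le2\delta}\delta^\tau r^{-2\gamma}\|\mu^\delta_{2r}-\mu^\delta_r\|_\theta^2\,d\theta\lesssim\sum_\delta\sum_{r\le2\delta}r^{1-\tau-2\gamma-\varepsilon}<\infty.
\]
So for a.e.\ $\theta$, condition (b) of Proposition \ref{prop:main} holds with $\beta=\tau/2$.

Fix such a $\theta$, and let $\nu$ be a $(d-\tau)$-Frostman measure with $\supp\nu\subset\vis_\theta(E)$. The restriction $\nu|_P$ is one of the measures among which $\mu^P$ was chosen, so $\nu(P)\le2\mu^P(P)$. Every $P$ that meets $Q(x,\delta)$ lies in $Q(x,2\delta)$. Summing over these cubes gives
\[
\nu(Q(x,\delta))\le2\mu^\delta(Q(x,2\delta)),
\]
which is (a). Finally, \eqref{eq:trivial} gives $\|\nu_r\|_\theta^2\lesssim\|\nu_r\|_\infty\lesssim r^{-\tau}$, which is (c). Thus $\nu=0$.

By Frostman's lemma, $\dimh(\vis_\theta(E))\le d-\tau$ for a.e.\ $\theta$. Let $\tau$ increase to $1/2$ along a sequence.
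\end{proof}

\end{document}
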